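\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\Bonf}{\mathsf{Bonf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{A Short Proof of the Phase Transition of Higher Criticism\\ for Two Large Frequency Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donoho and Kipnis derived two phase transition curves, one for high counts and one for low counts, for Higher Criticism (HC) of the binomial P-values that compare two Poisson frequency tables. We give a short, self-contained proof that treats both curves together. Below the curve, Minkowski's inequality bounds one $L^a$ norm of the density of a randomized P-value. This shows that every test based on these P-values is asymptotically powerless, a question the original paper left open for low counts. Above the curve, a change of Poisson rates and Chebyshev's inequality give full power.

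The original theorems also assert full power for non-randomized P-values. We prove this for low counts. For high counts the assertion is false as stated: we give a counterexample with uniform baseline rates, and prove a corrected statement.
\end{abstract}

\section{Introduction}

\subsection{Rare and Weak Differences between Two Tables}
Two tables of counts over the same $N$ categories may differ in only a few categories, and only slightly in each. Donoho and Kipnis \cite{DK22} proposed to detect such differences by running an exact binomial test in every category and combining the P-values through Higher Criticism \cite{DJ04}. Their main result, Theorems~1.1 and~1.2 of \cite{DK22}, locates the curve that separates success of this test from failure.\footnote{Statement numbers refer to the arXiv version of \cite{DK22}.}

Their proof estimates the tail of a non-null P-value from both sides, and takes the failure of HC from a separate paper on empirical processes \cite{DK24}. Here a single norm inequality replaces both the upper tail estimates and that paper. The remaining steps use only textbook inequalities.

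\subsection{Analysis Framework}
Fix a rarity $\beta\in[1/2,1)$ and an intensity $r>0$, and write
\[
L=\log N,\qquad s=r/2,\qquad \epsilon=N^{-\beta}.
\]
For a sample size $n$ and baseline frequencies $P_1,\dots,P_N$, set
\[
\lambda_i=nP_i,\qquad \sqrt{\lambda_i^{\pm}}=\max\bigl\{\sqrt{\lambda_i}\pm\sqrt{sL},\,0\bigr\}.
\]
All counts are independent, $X_i\sim\Pois(\lambda_i)$, and the hypotheses are
\begin{equation}\label{eq:hyp}
\begin{aligned}
H_0&:\quad Y_i\sim\Pois(\lambda_i),\\
H_1&:\quad Y_i\sim(1-\epsilon)\Pois(\lambda_i)+\tfrac{\epsilon}{2}\Pois(\lambda_i^+)+\tfrac{\epsilon}{2}\Pois(\lambda_i^-).
\end{aligned}
\end{equation}
Category $i$ is \emph{perturbed} if $Y_i$ is drawn from one of the last two components. We write $\Prb_0,\E_0$ and $\Prb_1,\E_1$ for probability and expectation under $H_0$ and $H_1$. As $N\to\infty$, the two cases of interest are
\[
(\high)\quad \min_i\lambda_i/L\to\infty,
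\qquad\qquad
(\low)\quad \max_i\lambda_i/L\to0 .
\]
These are the rate conditions used in the proofs of \cite{DK22}; see Section~\ref{sec:reading}.

\subsection{Binomial Allocation P-values}
Let $m=x+y$ and $B_m\sim\Bin(m,1/2)$, and let $V$ be uniform on $(0,1)$ and independent of the data. The non-randomized and randomized P-values are
\begin{align*}
\pi(x,y)&=\Prb\bigl(|2B_m-m|\ge|y-x|\bigr),\\
\tilde\pi(x,y)&=\Prb\bigl(|2B_m-m|>|y-x|\bigr)+V\,\Prb\bigl(|2B_m-m|=|y-x|\bigr).
\end{align*}
Put $\pi_i=\pi(X_i,Y_i)$ and $\tilde\pi_i=\tilde\pi(X_i,Y_i)$, with an independent copy of $V$ for each $i$. Only two properties of the randomization matter: $\tilde\pi\le\pi$, and $\tilde\pi(m-B_m,B_m)$ is uniform for every $m$. In particular, under $H_0$, $\tilde\pi_i$ is uniform given $X_i+Y_i$.

\subsection{Higher Criticism}
Fix $\gamma_0\in(0,1)$. For ordered P-values $p_{(1)}\le\dots\le p_{(N)}$ of either kind, let
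\[
\HC_j=\frac{j-Np_{(j)}}{\sqrt{Np_{(j)}(1-p_{(j)})}},\qquad
\HC^\star=\max_{1\le j\le\gamma_0N}\HC_j ,
\]
where $\HC_j=-\infty$ if $p_{(j)}=1$. A statistic $T_N$ is \emph{asymptotically powerful} if the error sum $\Prb_0(T_N>h_N)+\Prb_1(T_N\le h_N)$ tends to $0$ for some thresholds $h_N$. It is \emph{asymptotically powerless} if the error sum tends to $1$ for all thresholds.

\subsection{Performance of the HC Test}

\subsubsection{High Counts Case}
Let
\[
\rho_{\high}(\beta)=\begin{cases}
2(\beta-1/2), & \beta\le3/4,\\
2(1-\sqrt{1-\beta})^2, & \beta>3/4.
\end{cases}
\]

\begin{theorem}[High Counts Case]\label{thm:high}
Assume \eqref{eq:hyp} and $(\high)$.
\begin{itemize}
\item[(i)] Region of Full Power: If $r>\rho_{\high}(\beta)$, then $\HC^\star$ of the randomized P-values is asymptotically powerful.
\item[(ii)] Region of No Power: If $r<\rho_{\high}(\beta)$, then every statistic of the randomized P-values, including $\HC^\star$, is asymptotically powerless.
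\end{itemize}
\end{theorem}

\subsubsection{Low Counts Case}
Let $\beta_0=1/2+(1-2^{-1/2})/\log2$, let $w=w(\beta)$ be the root in $(0,1)$ of $we^{1-w}=2^{\beta-1}$, and set
\[
\rho_{\low}(\beta)=\begin{cases}
2(1+\sqrt2)(\beta-1/2), & \beta\le\beta_0,\\
2w/\log2, & \beta>\beta_0.
\end{cases}
\]
This is the curve derived and plotted in \cite{DK22}; its closed form there has a misprint (Section~\ref{sec:reading}).

\begin{theorem}[Low Counts Case]\label{thm:low}
Assume \eqref{eq:hyp} and $(\low)$.
\begin{itemize}
\item[(i)] Region of Full Power: If $r>\rho_{\low}(\beta)$, then $\HC^\star$ is asymptotically powerful, for randomized and for non-randomized P-values.
\item[(ii)] Region of No Power: If $r<\rho_{\low}(\beta)$, then every statistic of the randomized P-values, including $\HC^\star$, is asymptotically powerless.
\end{itemize}
\end{theorem}

\subsubsection{High Counts without Randomization}
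Theorems~\ref{thm:high} and~\ref{thm:low} contain all but one of the assertions of \cite[Theorems 1.1 and 1.2]{DK22}. The remaining one says that Theorem~\ref{thm:high}(i) also holds for non-randomized P-values. Under $(\high)$ alone, this is true for $\beta\ge3/4$ and \emph{false} for every $\beta<3/4$. The right curve is the Bonferroni curve
\[
\rho_{\Bonf}(\beta)=2(1-\sqrt{1-\beta})^2,
\]
which lies strictly above $\rho_{\high}(\beta)$ when $\beta<3/4$.

\begin{theorem}\label{thm:exact}
Assume \eqref{eq:hyp} and $(\high)$, and use the non-randomized P-values.
\begin{itemize}
\item[(i)] $\HC^\star$ is asymptotically powerful if $r>\rho_{\Bonf}(\beta)$. It is also asymptotically powerful if $r>\rho_{\high}(\beta)$ and $\min_i\lambda_i\ge N^{3-4\beta}$.
\item[(ii)] If $r<\rho_{\Bonf}(\beta)$, there is $\kappa=\kappa(\beta,r)>0$ such that $\HC^\star$ is asymptotically powerless whenever $\max_i\lambda_i\le N^{\kappa}$.
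\end{itemize}
\end{theorem}

For example, take $P_i=1/N$, $n=\lfloor N^{1.02}\rfloor$, $\beta=0.51$ and $r=0.06$. Then non-randomized HC is asymptotically powerless, although $r$ is three times $\rho_{\high}(\beta)$.

\subsection{Earlier Proofs}
The boundary for sparse normal means is due to Ingster \cite{Ing97}, and Donoho and Jin \cite{DJ04} showed that HC attains it. Arias-Castro and Wang \cite{AW15} treated the one-sample Poisson model. Like \cite{DK22}, we follow \cite{DJ04} in proving full power by counting the P-values below one level $N^{-q}$. To estimate that count, \cite{DK22} inverts the binomial test and uses Poisson large and moderate deviations. We use instead the change of measure familiar from the lower bound in Cram\'er's theorem \cite{DZ98}. A union bound replaces the limit theorem for the normalized empirical process that \cite{DK22} uses under the null.

Reducing a sparse mixture problem to a Hellinger distance is the method of Cai and Wu \cite{CW14}, who evaluate the distance from uniform asymptotics of the log-likelihood ratio. Related criteria use truncated moments of the likelihood ratio \cite{DiJa} or a large deviation principle \cite{Kot}. Kipnis \cite{Kip} obtains the powerlessness of all P-value tests in moderate deviation models, including the High Counts Case, from a log-chisquared approximation of the P-values. For low counts, \cite{DK22} notes that no such result was known, and we know of no later one. The step we add is Lemma~\ref{lem:norm}, which controls the Hellinger distance in both cases with no truncation and no approximation of the P-value.

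\subsection{Structure of this paper}
Section~\ref{sec:where} introduces the function behind both curves. Section~\ref{sec:discussion} discusses randomization and the statements in \cite{DK22}. Sections~\ref{sec:lemmas}--\ref{sec:power} contain the whole proof of both phase transitions. Sections~\ref{sec:lowexact} and~\ref{sec:highexact} deal with non-randomized P-values.

\section{Where do the Two Curves come from?}\label{sec:where}
For $0\le\theta<1$ define
\begin{equation}\label{eq:f}
\psi(\theta)=\begin{cases}\theta/(1-\theta) & (\high),\\ 2^\theta-1 & (\low),\end{cases}
\qquad\quad
f(\theta)=1-\beta-\theta+s\psi(\theta).
\end{equation}
The function $f$ is convex, and the outcome of the test is decided by the sign of
\[
\Xi^\star=\min_{0\le\theta\le1/2}f(\theta).
\]

Here is the reason in outline. Let $g$ be the density of a perturbed randomized P-value, and let $a=1/(1-\theta)$. We show that $\|g\|_a\le N^{s\psi(\theta)+o(1)}$. For $a\le2$, that is, for $\theta\le1/2$, the squared Hellinger distance between the two laws of the P-values is at most a constant times $N(\epsilon\|g\|_a)^a\le N^{af(\theta)+o(1)}$. So one negative value of $f$ on $[0,1/2]$ rules out detection.

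If $\Xi^\star>0$, the minimizer of $f$ tells HC where to look. Put
\begin{equation}\label{eq:qalpha}
q_\theta=s\psi'(\theta),\qquad
\alpha_\theta=\theta q_\theta-s\psi(\theta)=
\begin{cases}
s\psi(\theta)^2=(\sqrt{q_\theta}-\sqrt s)^2 & (\high),\\
s\varphi(2^\theta) & (\low),
\end{cases}
\end{equation}
where $\varphi(x)=x\log x-x+1$. A perturbed P-value falls below $N^{-q_\theta}$ with probability at least $N^{-\alpha_\theta-o(1)}$. At the minimizer, this produces an HC score of at least $N^{\Xi^\star-o(1)}$.

\section{Discussion}\label{sec:discussion}

\subsection{Randomization of the P-values}
HC compares the number of P-values below $t$ with $Nt$, on the scale $\sqrt{Nt}$. Without randomization, the null mean of this number falls short of $Nt$. Even a small relative shortfall can outweigh the contribution of all perturbed categories. The argument in \cite[Lemma~5.7 and Section~5.3]{DK22} knows the null mean only up to a factor $N^{o(1)}$, which does not control the shortfall. This is the source of the counterexample. The statistic analyzed in \cite{AW15} avoids the issue by centering at the exact null mean. We do not claim that the exponent $3-4\beta$ in Theorem~\ref{thm:exact}(i) is the smallest possible.

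For low counts, the shortfall makes non-randomized HC extremely negative under $H_0$. Section~\ref{sec:lowexact} shows that a negative threshold then separates the hypotheses for \emph{every} $r>0$. This is consistent with Theorem~\ref{thm:low}(ii), since $\pi_i$ is not a function of $\tilde\pi_i$.

\subsection{Reading the Original Statements}\label{sec:reading}
We have corrected two misprints. The displayed definition of $\pi(x,y)$ in \cite{DK22} has its inequality reversed; the proofs there use the definition above. The second branch of $\rho_{\low}$ is printed as $-2\mathrm W_{-1}(-2^{-\beta}/(2e))/\log2$, which would make the curve jump from about $2$ to more than $10$ at $\beta_0$. The equation derived in \cite[Section~2]{DK22} gives $-2\mathrm W_0(-2^{\beta}/(2e))/\log 2$, with the principal branch of Lambert's function. This equals our $2w/\log 2$.

The Low Counts Case is also described in \cite{DK22} by $\Prb(\max\{X_i,Y_i\}\le L)\to1$, which would admit $\lambda_i=cL$ with $0<c<1$. The condition $\lambda_i=o(L)$, assumed in \cite[Lemma~5.2]{DK22}, is needed. Indeed, for $\lambda_i=cL$ the low counts calculation in Lemma~\ref{lem:tail} holds with $(\sqrt s+\sqrt c)^2$ in place of $s$ and with $c$ added to $\alpha_\theta$. Section~\ref{sec:power} then gives full power once $f+2\sqrt{sc}\,\psi>c$ on $[0,1/2]$. At $r=\rho_{\low}(\beta)>0$ and for small $c$, the left side is at least $2\sqrt{sc}\min(f+\psi)>c$. By continuity, HC would then have full power slightly below the curve.

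\section{Proofs}
Inequalities are asserted for all large $N$, and ``with high probability'' means with probability tending to one. We use Hoeffding's inequality \cite{Hoe63} in the form
\begin{equation}\label{eq:hoeffding}
\Prb\bigl(m-2B_m\ge z\sqrt m\bigr)\le e^{-z^2/2},\qquad z\ge0,\ m\ge1.
\end{equation}

\subsection{Technical Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:sign}
In each case $*\in\{\high,\low\}$, $\Xi^\star$ has the sign of $r-\rho_*(\beta)$.
\end{lemma}

\begin{proof}
We have $f(0)=1-\beta>0$, and $f(\theta)$ is strictly increasing in $r$ for $\theta>0$. So it suffices to check that $\Xi^\star=0$ at $r=\rho_*(\beta)$.

On the linear branches $s=(\beta-1/2)/\psi(1/2)$, so $f(1/2)=0$. These branches end at $\beta=1/2+\psi(1/2)/\psi'(1/2)$, so on them $f'(1/2)\le0$. On the curved branches, substitution gives $f(\theta)=f'(\theta)=0$ at $\theta=\sqrt{1-\beta}$ under $(\high)$ and at $\theta=-\log_2w$ under $(\low)$. Both points lie in $(0,1/2)$; for the second, note that $w$ increases with $\beta$ and $w(\beta_0)=2^{-1/2}$. In each case convexity gives $\Xi^\star=0$.
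\end{proof}

In the next two lemmas $\lambda=\lambda_i$ and $\lambda^\pm=\lambda_i^\pm$ for an arbitrary sequence $i=i(N)$. The $o(1)$ terms are therefore uniform in $i$.

\begin{lemma}\label{lem:norm}
Fix $\theta\in(0,1)$ and let $a=1/(1-\theta)$. Let $X\sim\Pois(\lambda)$ and $Y\sim\Pois(\lambda')$ be independent, with $\lambda'\in\{\lambda^+,\lambda^-\}$. Then $\tilde\pi(X,Y)$ has a density $g$, and its norm in $L^a(0,1)$ satisfies
\[
\|g\|_a\le N^{s\psi(\theta)+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $S=X+Y$ and $\delta=(\lambda'-\lambda)/(\lambda'+\lambda)$, with $0/0=0$. Given $S=m$, the pair $(X,Y)$ counts the minuses and pluses among $m$ independent signs $\sigma_j$ of mean $\delta$. Their likelihood ratio with respect to fair signs is $\ell=\prod_{j\le m}(1+\delta\sigma_j)$. Under fair signs,
\[
\|\ell\|_a=M^m,\qquad M=\Bigl(\frac{(1+\delta)^a+(1-\delta)^a}{2}\Bigr)^{1/a},
\]
and $\tilde\pi$ is uniform. Hence the density of $\tilde\pi(X,Y)$ given $S=m$ is $g_m(t)=\E_{\rm fair}[\ell\mid\tilde\pi=t]$, and $\|g_m\|_a\le M^m$ by Jensen's inequality. Minkowski's inequality for $g=\sum_m\Prb(S=m)g_m$ gives
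\[
\|g\|_a\le\E M^S=\exp\{(\lambda+\lambda')(M-1)\}.
\]
Under $(\low)$, we have $\lambda+\lambda'\le(s+o(1))L$ and $M\le(2^a/2)^{1/a}=2^\theta$. Under $(\high)$, we have $\delta\to0$, so $M-1\sim(a-1)\delta^2/2=\psi(\theta)\delta^2/2$, while
\[
(\lambda+\lambda')\delta^2=(\sqrt{\lambda'}-\sqrt\lambda)^2\,\frac{(\sqrt{\lambda'}+\sqrt\lambda)^2}{\lambda+\lambda'}\le2sL.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $\theta\in[0,1)$ and $0<q\le q_\theta$. For independent $X\sim\Pois(\lambda)$ and $Y\sim\Pois(\lambda^+)$,
\[
\Prb\bigl(\pi(X,Y)\le N^{-q}\bigr)\ge N^{-\alpha_\theta-o(1)}.
\]
\end{lemma}

\begin{proof}
We may assume $q<q_\theta$. The case $q=q_\theta$ follows by applying the result at $\theta'\downarrow\theta$, since $q_\theta$ is strictly increasing and $\alpha_\theta$ is continuous.

Let $A=\{\pi(X,Y)\le N^{-q}\}$, let $\mathsf P$ be the law of $(X,Y)$, and let $\mathsf Q=\Pois(u)\otimes\Pois(v)$. The log-sum inequality on $\{A,A^c\}$ bounds the relative entropy from below:
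\[
\mathsf Q(A)\log\frac1{\mathsf P(A)}-\log2\le D(\mathsf Q\,\|\,\mathsf P)=\lambda\varphi(u/\lambda)+\lambda^+\varphi(v/\lambda^+),
\]
where the first term on the right is $\lambda$ if $u=0$. So we need only choose $u,v$ with $\mathsf Q(A)\to1$ and $D(\mathsf Q\,\|\,\mathsf P)=(\alpha_\theta+o(1))L$.

Under $(\low)$, take $u=0$ and $v=2^\theta\lambda^+$. As $\lambda^+\sim sL$, the relative entropy is $(s\varphi(2^\theta)+o(1))L$. Under $\mathsf Q$ we have $\pi(X,Y)\le2^{1-Y}$, and $Y\log2/L\to s2^\theta\log2=q_\theta$ in probability.

Under $(\high)$, take $u=\lambda-\zeta$ and $v=\lambda^++\zeta$, where $\zeta=\psi(\theta)\sqrt{\lambda sL}=o(\lambda)$. As $\varphi(1+x)\sim x^2/2$, the relative entropy is $(s\psi(\theta)^2+o(1))L$. Also
\[
u+v\sim2\lambda,\qquad v-u\sim2(1+\psi(\theta))\sqrt{\lambda sL}=2\sqrt{\lambda q_\theta L},
\]
and $Y\pm X$ have variance $u+v$ under $\mathsf Q$. By \eqref{eq:hoeffding} and Chebyshev's inequality,
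\[
\frac1L\log\frac{2}{\pi(X,Y)}\ge\frac{(Y-X)^2}{2(X+Y)L}\to q_\theta\quad\text{in $\mathsf Q$-probability}.\qedhere
\]
\end{proof}

The last lemma bounds HC from above. Only $\tau=0$ is needed for randomized P-values.

\begin{lemma}\label{lem:null}
Let $p_1,\dots,p_N\in(0,1]$ be independent, with $\Prb(p_i\le t)\le(1-\tau)t$ for all $t\in(0,1)$, where $\tau=\tau_N\in[0,1]$. With high probability, every $j$ with $p_{(j)}<1$ satisfies
\begin{equation}\label{eq:null}
\sqrt{1-p_{(j)}}\;\HC_j\le L^2-\tau\sqrt{Np_{(j)}}.
\end{equation}
In particular, $\HC^\star\le L^3$ with high probability.
\end{lemma}

\begin{proof}
Let $t_j>0$ solve $(1-\tau)Nt_j+L^2\sqrt{Nt_j}=j$. If \eqref{eq:null} fails at $j$, then $p_{(j)}<t_j$, so $K_j=\#\{i:p_i<\min(t_j,1)\}$ is at least $j$. Outside an event of probability at most $1/L$ we have $Np_{(1)}>1/L$, so only indices with $Nt_j>1/L$ matter. For these put $z=(NLt_j)^{-1/2}<1$. Since $\E K_j\le(1-\tau)Nt_j$ and $e^z-1\le z+z^2$,
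\[
\Prb(K_j\ge j)\le e^{-zj}\,\E e^{zK_j}\le\exp\{(1-\tau)Nt_j(z+z^2)-zj\}\le\exp\{1/L-L^{3/2}\}=o(1/N).
\]
A union bound proves \eqref{eq:null}. Finally, if $j\le\gamma_0N$ and $\HC_j>0$, then $p_{(j)}<\gamma_0$, so $\HC_j\le L^2/\sqrt{1-\gamma_0}\le L^3$.
\end{proof}

\subsection{Region of No Power}\label{sec:nopower}
Let $r<\rho_*(\beta)$. By Lemma~\ref{lem:sign}, $f(\theta)<0$ for some $\theta\in(0,1/2]$. Put $a=1/(1-\theta)\in(1,2]$. The density of $\tilde\pi_i$ is $1$ under $H_0$ and $1+\epsilon(g_i-1)$ under $H_1$, where $g_i$ is the average of the two densities in Lemma~\ref{lem:norm}. For $x\ge-1$,
\[
(\sqrt{1+x}-1)^2\le\min\{|x|,x^2\}\le|x|^a .
\]
Let $\TV$ be the total variation distance between the two laws of $(\tilde\pi_1,\dots,\tilde\pi_N)$. It is at most their Hellinger distance, whose square is subadditive over independent coordinates. Therefore
\[
\TV^2\le\sum_{i=1}^N\int_0^1\Bigl(\sqrt{1+\epsilon(g_i-1)}-1\Bigr)^2dt
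\le\epsilon^a\sum_{i=1}^N(\|g_i\|_a+1)^a\le N^{af(\theta)+o(1)}\to0 .
\]
The error sum of any test based on these P-values is within $\TV$ of $1$. This proves part (ii) of Theorems~\ref{thm:high} and~\ref{thm:low}.\qed

\subsection{Region of Full Power}\label{sec:power}
Let $p_1,\dots,p_N$ be the P-values of either kind. Fix $\theta\in[0,1)$ and $0<q\le\min\{q_\theta,1\}$, and put $t=N^{-q}$ and $K=\#\{i:p_i\le t\}$. We claim that $\HC^\star$ is asymptotically powerful if
\begin{equation}\label{eq:criterion}
\xi:=\frac{1+q}2-\beta-\alpha_\theta>0
\qquad\text{and}\qquad
Nt-\E_0K\le N^{o(1)}\sqrt{Nt}.
\end{equation}
Indeed, $p_i\le\pi_i$ and $\epsilon\,\E_0K\le\epsilon Nt\le\sqrt{Nt}$, so Lemma~\ref{lem:tail} gives
\[
\Delta:=\E_1K-Nt\ge\tfrac\epsilon2N^{1-\alpha_\theta-o(1)}+(1-\epsilon)\E_0K-Nt\ge N^{\xi-o(1)}\sqrt{Nt}.
\]
Under $H_1$, the variance of $K$ is at most $Nt+\Delta$, which is $o(\Delta^2)$ because $Nt\ge1$. The mean of $K$ is at most $N(t+\epsilon)=o(N)$. By the inequalities of Chebyshev and Markov, $Nt+\Delta/2\le K\le\gamma_0N$ with high probability. On this event $p_{(K)}\le t$, and
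\[
\HC^\star\ge\HC_K\ge\frac{K-Nt}{\sqrt{Nt}}\ge N^{\xi-o(1)}.
\]
With Lemma~\ref{lem:null}, the threshold $h_N=L^3$ proves the claim.

Now let $r>\rho_*(\beta)$. Let $\theta$ minimize $f$ on $[0,1/2]$, and take $q=\min\{q_\theta,1\}$. Since $f'(\theta)=q_\theta-1$, we have $\theta=1/2$ if $q_\theta<1$, and $\theta=0$ if $q_\theta>1$. In all cases $(q-1)/2=\theta(q_\theta-1)$. By \eqref{eq:qalpha} and Lemma~\ref{lem:sign},
\[
\xi=1-\beta+\theta(q_\theta-1)-\alpha_\theta=f(\theta)=\Xi^\star>0 .
\]
For randomized P-values $\E_0K=Nt$, so \eqref{eq:criterion} holds. This proves part (i) of Theorems~\ref{thm:high} and~\ref{thm:low} for randomized P-values.\qed

\subsection{Proof of Theorem~\ref{thm:low}(i) without Randomization}\label{sec:lowexact}
Here and in the next section we use the bound
\begin{equation}\label{eq:first}
\HC^\star\ge\HC_1\ge-\sqrt{2N\pi_{(1)}}\qquad\text{if }\pi_{(1)}\le1/2 .
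\end{equation}
Let $r>0$ be arbitrary and put $q=\min\{s\log2,1\}$. Lemma~\ref{lem:tail} with $\theta=0$ gives $\Prb_1(\pi_i\le N^{-q})\ge N^{-\beta-o(1)}$. So under $H_1$, with high probability, $\pi_{(1)}\le N^{-q}$ and $\HC^\star\ge-\sqrt2\,N^{1/2-q/2}$.

Under $H_0$, the bound $\pi_i\ge2^{-X_i-Y_i}$ gives
\[
\Prb_0(\pi_i\le N^{-q/2})\le N^{-2}\,\E_0\pi_i^{-4/q}\le N^{-2}\exp\{2\lambda_i(2^{4/q}-1)\}=N^{-2+o(1)},
\]
so $\pi_{(1)}>N^{-q/2}$ with high probability. Since $\pi(0,0)=1$, conditioning on $X_i+Y_i$ gives $\Prb_0(\pi_i\le t)\le(1-e^{-2\lambda_i})t$ for $t<1$. Lemma~\ref{lem:null} thus applies with $\tau=\min_ie^{-2\lambda_i}=N^{-o(1)}$, and yields $\HC^\star\le-N^{1/2-q/4-o(1)}$ with high probability. The threshold $h_N=-N^{1/2-q/3}$ separates the hypotheses.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:highexact}
We first measure how conservative the non-randomized P-values are.

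\begin{lemma}\label{lem:deficit}
Assume $(\high)$ and let $d_i(t)=t-\Prb_0(\pi_i\le t)$. There is an absolute constant $c>0$ such that, for all $i$,
\[
d_i(t)\le18\,t\sqrt{L/\lambda_i}\quad(1/N\le t<1),
\qquad\quad
d_i(t)\ge c\,t\,\lambda_i^{-3/2}\quad(0<t<1).
\]
\end{lemma}

\begin{proof}
Drop the index $i$. Let $S=X+Y\sim\Pois(2\lambda)$ and $F_m=\Prb_0(\pi\le t\mid S=m)\le t$, so that $d(t)=\E_0(t-F_S)$. Since $\pi(x,y)=\min\{1,2\Prb(B_{x+y}\le\min(x,y))\}$, we have
\[
F_m=2\Prb(B_m\le k),
\]
where $k\ge-1$ is the largest integer for which the right side is at most $t$. As $t<1$, we have $k+1\le m/2$. Write $b_j=\Prb(B_m=j)$.

\emph{Upper bound.} Let $m\ge\lambda$. Maximality of $k$ gives $t-F_m<2b_{k+1}$. It also gives $k+1\ge m/4$, because $2\Prb(B_m\le m/4)\le2e^{-m/8}<1/N$ by \eqref{eq:hoeffding}. Put $Z=(m-2B_m)/\sqrt m$. Summing $(j+1)b_{j+1}-jb_j=(m-2j)b_j$ over $j\le k$, as in de Moivre's formula for the mean deviation, we get
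\[
\frac{(k+1)b_{k+1}}{\sqrt m}=\E[Z;\,B_m\le k]\le t\sqrt L+\E[Z;\,Z>2\sqrt L]\le t\sqrt L+\frac1N\le2t\sqrt L .
\]
The middle step uses Cauchy--Schwarz and \eqref{eq:hoeffding}. Thus $t-F_m\le16t\sqrt{L/\lambda}$. The values $m<\lambda$ contribute at most $t\,\Prb_0(S<\lambda)\le2t/\lambda$, by Chebyshev's inequality.

\emph{Lower bound.} Take $m=\lfloor2\lambda\rfloor$. The $b_j$ increase for $j\le k+1$, so $F_m\le mb_k$ and $b_k\le b_{k+1}$. Also
\[
2\Prb(B_{m+1}\le k)=F_m-b_k,\qquad 2\Prb(B_{m+1}\le k+1)=F_m+b_{k+1},
\]
and $F_{m+1}$ cannot lie strictly between these two numbers. Hence $R=(t-F_m)+(t-F_{m+1})$ satisfies
\[
R\ge|F_{m+1}-F_m|\ge b_k\ge F_m/m\ge(t-R)/m ,
\]
that is, $R\ge t/(m+1)$. By Stirling's formula, $\Prb_0(S=m)$ and $\Prb_0(S=m+1)$ are both of order $\lambda^{-1/2}$. The bound follows.
\end{proof}

\subsubsection*{Proof of part (i)}
We check \eqref{eq:criterion}. Its second condition is automatic when $q=1$, since then $Nt=1$. If $r>\rho_{\Bonf}(\beta)$, take $q=1$ and $\theta=\max\{1-\sqrt s,0\}$. Then $q_\theta\ge1$ and $\alpha_\theta=\theta^2<1-\beta$, so $\xi>0$.

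If $r>\rho_{\high}(\beta)$ and $\min_i\lambda_i\ge N^{3-4\beta}$, take $\theta$ and $q$ as at the end of Section~\ref{sec:power}, so that $\xi>0$. If $q<1$, then $\theta=1/2$, and $f(1/2)>0$ gives $q=4s>4\beta-2$. Hence $Nt\le\min_i\lambda_i$, and Lemma~\ref{lem:deficit} yields $Nt-\E_0K\le18\sqrt{L}\sqrt{Nt}$.\qed

\subsubsection*{Proof of part (ii)}
We show that $\HC^\star$ depends only on the very smallest P-values, and that none of these is perturbed. Take $\theta=\sqrt{1-\beta}$. The assumption reads $s<(1-\theta)^2$, so
\[
f(\theta)=\theta\Bigl(\frac{s}{1-\theta}-(1-\theta)\Bigr)\in(-1/4,0).
\]
Fix $0<\eta<-f(\theta)$, and set $\kappa=\eta/6$ and $t_0=N^{\eta-1}$. In the example after Theorem~\ref{thm:exact}, $\theta=0.7$ and $f(\theta)=-0.14$, so $\eta=0.12$ and $\kappa=0.02$ are allowed.

Let $a=1/(1-\theta)$ and let $g_i$ be as in Section~\ref{sec:nopower}. From $\tilde\pi_i\le\pi_i$, H\"older's inequality and Lemma~\ref{lem:norm},
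\begin{equation}\label{eq:holder}
\Prb_1(i\text{ is perturbed},\ \pi_i\le t)\le\epsilon\|g_i\|_a\,t^\theta\le N^{-1-\eta}(Nt)^\theta,\qquad 0<t<1.
\end{equation}
For $t\ge t_0$ this is at most $N^{-\eta}t$, whereas $d_i(t)\ge cN^{-\eta/4}t$ by Lemma~\ref{lem:deficit}. So under either hypothesis, Lemma~\ref{lem:null} applies to $p_i=\max\{\pi_i,t_0\}$ with $\tau=cN^{-\eta/4}/2$. With high probability, every $j$ with $\pi_{(j)}\ge t_0$ then has
\[
\HC_j\le L^2-cN^{\eta/4}/2<-L .
\]
On the other hand, Lemma~\ref{lem:deficit} gives $\Prb(\pi_i\le L/N)\ge L/(2N)$ under either hypothesis. So with high probability $\pi_{(1)}\le L/N$, and $\HC^\star\ge-\sqrt{2L}>-L$ by \eqref{eq:first}. On these events $\HC^\star$ is determined by the list of P-values below $t_0$.

As in \cite{DK24}, couple the data under $H_0$ and $H_1$ so that they agree on all unperturbed categories, with the set of perturbed categories independent of the null data. The two lists can differ only if a perturbed category has a P-value below $t_0$ in one of the data sets. By \eqref{eq:holder}, this has probability at most
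\[
N\epsilon t_0+N^{-\eta}(Nt_0)^\theta=N^{\eta-\beta}+N^{-\eta(1-\theta)}\to0 .
\]
The two values of $\HC^\star$ therefore coincide with high probability, and $\HC^\star$ is asymptotically powerless.\qed

\end{document}
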